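\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{exmp}{Example}[section]

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PCSP}{\mathrm{PCSP}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\LO}{\mathbf{LO}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ex}{\mathrm{ex}}

\title{The gap between bounded and linear width fails for Promise CSPs}
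\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A constraint satisfaction problem over a finite template is either solved by checking consistency on a bounded number of variables at a time, or requires a linear number of them. Similarly, under the Exponential Time Hypothesis (ETH), it is either solvable in polynomial time or requires exponential time. It has been open whether these gaps persist for Promise CSPs. We prove that they do not. For every $d\ge 2$, there is an \NP-hard Promise CSP over a finite template that has width $\Theta(n^{1/d})$ and is solvable in time $2^{O(n^{1/d})}$, which is optimal under ETH. For $d=2$, four-element domains suffice. In contrast, we prove that the width gap does hold whenever the strict side of the template is Boolean.

Our templates use a mechanism resembling one in the analysis of linearly ordered $3$-colouring by Krokhin and Vagnozzi. Certain values exempt a constraint from being checked, and the exemptions are restricted so that some part of every solution must be honest. We arrange that an honest part can be forced only by an instance much larger than that part. One consequence is that every Promise CSP is polynomial-time equivalent to one of width $O(n^{\varepsilon})$. Another is that, under ETH, the best algorithm for a Promise CSP need not come from a CSP sandwiched in it, even an infinite one.
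\end{abstract}

\section{Introduction}

Constraint Satisfaction Problems (CSPs) over a fixed finite template are known for having no intermediate cases. Each of them is in $\mathsf P$ or is \NP-complete \cite{bul17,zhuk20}, and finer measures of difficulty show the same pattern. One such measure is \emph{width}: the number of variables that the local consistency algorithm has to consider simultaneously in order to decide all instances with $n$ variables. The width of a finite CSP is either bounded or linear in $n$ \cite{abd09,bk14,tz18}. Another is running time. Under the Exponential Time Hypothesis (ETH), no \NP-complete finite CSP can be solved in time $2^{o(n)}$ \cite{jlr21}.

In a \emph{Promise} CSP (PCSP), every constraint comes in a strict and a relaxed form. One is given an instance that is satisfiable in the strict sense and is asked to satisfy it in the relaxed sense \cite{agh17,bbko21,bg21}. Colouring a $3$-colourable graph with $100$ colours is a standard example. A central question about PCSPs is how many of the gaps known for CSPs survive in this larger class.

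Atserias and Dalmau \cite{ad22} began the systematic study of width for PCSPs. They found an algebraic condition that is necessary for bounded width, and showed that it is necessary for sublinear width as well. They also showed that approximate graph colouring does not have sublinear width. So their results treat bounded and sublinear width alike, and they leave open whether the two notions coincide, as they do for CSPs. To our knowledge, no finite PCSP was known to have unbounded but sublinear width, and no \NP-hard finite PCSP was known to be solvable in time $2^{o(n)}$.

A related issue is where algorithms for PCSPs come from. The usual method is to find a possibly infinite structure that is \emph{sandwiched} between the two sides of the template, and to solve its CSP \cite{bbko21,bg19}. Local consistency at a fixed level, linear programming and integer linear equations all work in this way. It is natural to ask whether anything is lost by using only such algorithms.

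A mechanism resembling ours appears in the proof by Krokhin and Vagnozzi \cite{kv25} that it is \NP-hard to find a linearly ordered $3$-colouring of a satisfiable instance of 1-in-3 SAT. In that problem, a triple with no colour $2$ must satisfy 1-in-3, while a triple with a single $2$ is accepted whatever its other entries are. Thus the colour $2$ works as an exemption. The sets on which a polymorphism takes this value pairwise intersect, and this limits how many constraints can be exempt. Krokhin and Vagnozzi show that either one of these sets is small, or the polymorphism can be recoloured so that it is a projection on its \emph{static} sets, which are those involved in a constraint that is not exempt. We build templates with a similar mechanism and ask how large an instance must be in order to force a static part of a given size.

\subsection{Related work}

The finite CSPs of bounded width were characterised by Barto and Kozik \cite{bk14}, and Barto \cite{bar16} showed that one low level of consistency solves all of them. For PCSPs, linear lower bounds are known for large families of templates \cite{ad22,cnp24}, and they are proved using sparse random instances. The power of each fixed level of consistency is characterised in \cite{bhz26}. Larrauri \cite{lar25} showed that solvability of a PCSP by several standard relaxations is undecidable, and that rounding their solutions can be hard. These results do not produce an intermediate growth rate.

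Intermediate running times do occur in quantitative approximation. Unique games and $d$-to-$1$ games have subexponential algorithms \cite{abs15}, and suitable gap versions of the latter are \NP-hard \cite{kms18,fmw26}. Those algorithms satisfy only a fraction of the constraints, whereas a solution to a PCSP has to satisfy all of them in the relaxed sense. Our proofs use no PCP machinery.

Several of our tools are well known. Recording a linear order through local comparisons is standard in infinite-domain constraint satisfaction; see \cite{mot24} for connections with finite PCSPs. Deleting vertices of low degree from a graph with $n$ edges, to obtain bounds of order $\sqrt n$, is classical \cite{cn85}. Section~\ref{sec:boolean} combines the random lifts of the sparse incomparability lemma \cite{fv98}, sparsity arguments as in \cite{ad22,ms07}, and the method of Ben-Sasson and Wigderson \cite{bw01}.

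\subsection{Our contributions}

We write $w_{\T}(n)$ for the width of a template $\T$ on instances with at most $n$ variables. Formal definitions are given in Section~\ref{sec:defs}.

\begin{theorem}\label{thm:main}
For every $d\ge 2$, there is a template $\T=(\A,\B)$ with $|A|=2^d$ and $|B|=2d$ such that the following hold.
\begin{enumerate}
\item $w_{\T}(n)=\Theta(n^{1/d})$.
\item $\PCSP(\T)$ is \NP-hard and is solvable in time $2^{O(n^{1/d})}$. Under ETH, it is not solvable in time $2^{o(n^{1/d})}$.
\item Under ETH, there is no structure $\C$, finite or infinite, such that $\A\to\C\to\B$ and $\CSP(\C)$ is solvable in time $2^{o(n)}$.
\end{enumerate}
There is also a finite template of width $\Theta(n^{1/d})$ whose PCSP is solvable in polynomial time.
\end{theorem}

These templates are obtained from a construction that applies to every PCSP.

\begin{theorem}\label{thm:power}
Let $\T$ be a finite template with relations of arity at most $r$, where $r\ge 4$, and let $d\ge 1$. There is a finite template $\T^{\boxtimes d}$ such that the following hold.
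\begin{enumerate}
\item The decision versions of $\PCSP(\T)$ and $\PCSP(\T^{\boxtimes d})$ are polynomial-time many-one equivalent.
\item $w_{\T}(m)\le w_{\T^{\boxtimes d}}(m^d)\le w_{\T}(m)+(d-1)r$ for all $m\ge 1$.
\item The search version of $\PCSP(\T^{\boxtimes d})$ is solvable in time $2^{O(n^{1/d})}$.
\end{enumerate}
\end{theorem}

In particular, for each $\varepsilon>0$, the $\mathsf P$ versus \NP-hard dichotomy holds for all finite PCSPs if, and only if, it holds for those of width $O(n^{\varepsilon})$.

The proof of Theorem~\ref{thm:power} rests on two statements. Lemma~\ref{lem:static} says that every relaxed solution of a full grid has a static row or column, on which it is honest. Theorem~\ref{thm:structure} says that an arbitrary instance either has a small obstruction or has a relaxed solution. This division of cases resembles one in \cite{kv25}, although we apply it to instances rather than to polymorphisms and use none of the results of that paper.

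Our construction needs each strict value to hold two independent pieces of information. The next theorem shows that the phenomenon cannot occur with two strict values.

\begin{theorem}\label{thm:boolean}
Let $\T=(\A,\B)$ be a finite template with $|A|=2$ and relations of arity at most $r$, where $r\ge 3$. Then either $w_{\T}(n)\le r$ for all $n$, or $w_{\T}(n)=\Theta(n)$.
\end{theorem}

So the width gap holds for $|A|=2$ and fails for $|A|=4$. We do not know what happens for $|A|=3$, or whether all finite PCSPs of bounded width are solved by a level that depends only on the arity. Our examples are all either \NP-hard or in $\mathsf P$, so they do not refute a $\mathsf P$ versus \NP-hard dichotomy.

\section{Preliminaries}\label{sec:defs}

We write $[n]$ for $\{1,\dots,n\}$. Unless stated otherwise, structures are finite and non-empty, and running times are measured in the number $n$ of elements of the input.

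\subsection{Promise CSPs}

A \emph{signature} $\sigma$ is a finite set of relation symbols, each with a positive arity. A $\sigma$-\emph{structure} $\X$ consists of a set $X$ and a relation $R^{\X}$ on $X$ of the appropriate arity for every $R\in\sigma$. The substructure induced on $U\subseteq X$ is denoted by $\X[U]$. A \emph{homomorphism} from $\X$ to $\A$ is a map $X\to A$ that sends $R^{\X}$ into $R^{\A}$ for every $R$. We write $\X\to\A$ if there is one.

\begin{definition}
A \emph{template} is a pair $\T=(\A,\B)$ of structures with the same signature such that $\A\to\B$. An \emph{instance} is a structure $\X$ with that signature. The \emph{decision version} of $\PCSP(\T)$ is to accept when $\X\to\A$ and to reject when $\X\not\to\B$. The \emph{search version} is to find a homomorphism to $\B$, given that $\X\to\A$.
\end{definition}

We call $\A$ the \emph{strict} side of the template, and we call the elements of $\X$ \emph{variables}. The problem $\CSP(\C)$ asks whether a given finite $\X$ satisfies $\X\to\C$, and here $\C$ may be infinite.

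\begin{exmp}[1-in-3 SAT]\label{ex:lo}
Let $\LO_2$ be the structure on $\{0,1\}$ with the single relation $\{(1,0,0),(0,1,0),(0,0,1)\}$. Then $\CSP(\LO_2)=\PCSP(\LO_2,\LO_2)$ is monotone 1-in-3 SAT. It is \NP-hard. ETH states that 3-SAT has no algorithm running in time $2^{o(n)}$, and under ETH the same is true of $\CSP(\LO_2)$ \cite{ipz01,jlr21}.
\end{exmp}

\begin{exmp}[1-in-3 versus not-all-equal]\label{ex:nae}
Let $\mathbf H_2$ be the structure on $\{0,1\}$ whose relation consists of all non-constant triples. Then $\PCSP(\LO_2,\mathbf H_2)$ is solvable in polynomial time \cite{bg21}.
\end{exmp}

\subsection{Width}

\begin{definition}
Let $k\ge 1$. A $k$-\emph{strategy} from $\X$ to $\A$ is a non-empty family $\HH$ of maps $h:U\to A$, with $U\subseteq X$ and $|U|\le k$, such that:
\begin{enumerate}
\item every $h\in\HH$ is a homomorphism from $\X[\dom\,h]$ to $\A$;
\item $\HH$ is closed under taking restrictions;
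\item if $h\in\HH$, $|\dom\,h|<k$ and $x\in X$, then some extension of $h$ in $\HH$ is defined on $x$.
\end{enumerate}
We write $\X\to_k\A$ if there is such a family. The \emph{width} $w_{\T}(n)$ of $\T=(\A,\B)$ is the least $k\ge 1$ such that $\X\to_k\A$ implies $\X\to\B$ for all instances with at most $n$ variables.
\end{definition}

The $k$-consistency algorithm accepts precisely when $\X\to_k\A$. This relation is inherited by induced substructures of $\X$ and by smaller values of $k$. The function $w_{\T}$ is non-decreasing, and $w_{\T}(n)\le n$.

The templates in Examples~\ref{ex:lo} and~\ref{ex:nae} both have width $\Theta(n)$. This is known (see \cite{ad22}), and we include a proof in Corollary~\ref{cor:lo}.

\section{The structure of grid templates}

In this section we define a product of templates, state the structural result about it (Theorem~\ref{thm:structure}), and derive Theorems~\ref{thm:main} and~\ref{thm:power}. The structural result is proved at the end of the section.

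\subsection{Grids, exemptions and static lines}

Fix templates $\T_1=(\A_1,\B_1)$ and $\T_2=(\A_2,\B_2)$ with signatures $\sigma_1$ and $\sigma_2$. By renaming, assume that the signatures are disjoint and that $B_1\cap B_2=\emptyset$. Let $\sigma=\sigma_1\cup\sigma_2\cup\{Q\}$, where $Q$ is a new symbol of arity $4$.

\begin{definition}
For a $\sigma_1$-structure $\X_1$ and a $\sigma_2$-structure $\X_2$, the \emph{grid} $\X_1\boxtimes\X_2$ is the $\sigma$-structure on $X_1\times X_2$ with the following relations.
\begin{itemize}
\item For $R\in\sigma_1$: all tuples $((u_1,v),\dots,(u_s,v))$ with $(u_1,\dots,u_s)\in R^{\X_1}$ and $v\in X_2$.
\item For $R\in\sigma_2$: all tuples $((u,v_1),\dots,(u,v_s))$ with $u\in X_1$ and $(v_1,\dots,v_s)\in R^{\X_2}$.
\item For $Q$: all tuples $((u,v),(u,v'),(u',v),(u',v'))$ with $u,u'\in X_1$ and $v,v'\in X_2$.
\end{itemize}
\end{definition}

Thus each row $\{u\}\times X_2$ carries a copy of $\X_2$, and each column $X_1\times\{v\}$ carries a copy of $\X_1$. Homomorphisms $\X_1\to\Y_1$ and $\X_2\to\Y_2$, applied coordinatewise, give a homomorphism $\X_1\boxtimes\X_2\to\Y_1\boxtimes\Y_2$.

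\begin{definition}
The $\sigma$-structure $\B_1\boxplus\B_2$ has domain $B_1\cup B_2$ and the following relations.
\begin{itemize}
\item For $R\in\sigma_1$: the tuples of $R^{\B_1}$, and all tuples with at least one entry in $B_2$.
\item For $R\in\sigma_2$: the tuples of $R^{\B_2}$, and all tuples with at least one entry in $B_1$.
\item For $Q$: all tuples except those in $B_1\times B_2\times B_2\times B_1$ and in $B_2\times B_1\times B_1\times B_2$.
\end{itemize}
\end{definition}

In a map from a grid to $\B_1\boxplus\B_2$, a value from $B_1$ exempts the row constraints through its position, and a value from $B_2$ exempts the column constraints. We call a row \emph{static} if all its values lie in $B_2$, and a column \emph{static} if all its values lie in $B_1$. The purpose of $Q$ is to ensure that some row or column is static.

\begin{lemma}\label{lem:static}
We have $\X_1\boxtimes\X_2\to\B_1\boxplus\B_2$ if, and only if, $\X_1\to\B_1$ or $\X_2\to\B_2$.
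\end{lemma}

\begin{proof}
If $g:\X_2\to\B_2$ is a homomorphism, then so is $(u,v)\mapsto g(v)$. Indeed, it satisfies the row constraints, exempts the column constraints, and has all its values in $B_2$, so it satisfies $Q$. The case $\X_1\to\B_1$ is symmetric.

Conversely, let $g$ be a homomorphism from the grid, and put $S_u=\{v\in X_2\mid g(u,v)\in B_2\}$. If there were $v\in S_u\setminus S_{u'}$ and $v'\in S_{u'}\setminus S_u$, then the $Q$-tuple determined by $u,u',v,v'$ would be sent into $B_2\times B_1\times B_1\times B_2$. Hence the sets $S_u$ form a chain. Let $S_u$ be its largest member. If $S_u=X_2$, then row $u$ is static, so $g(u,\cdot)$ is a homomorphism from $\X_2$ to $\B_2$. Otherwise, take $v\notin S_u$. Then $v$ lies in no member of the chain, so column $v$ is static and $g(\cdot,v)$ is a homomorphism from $\X_1$ to $\B_1$.
\end{proof}

By Lemma~\ref{lem:static}, the pair
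$$\T_1\boxtimes\T_2=(\A_1\boxtimes\A_2,\ \B_1\boxplus\B_2)$$
is a template. For a template $\T=(\A,\B)$, we set $\T^{\boxtimes 1}=\T$ and $\T^{\boxtimes d}=\T^{\boxtimes(d-1)}\boxtimes\T$. We denote the two sides of $\T^{\boxtimes d}$ by $\A^{\boxtimes d}$ and $\B^{\boxplus d}$. They have $|A|^d$ and $d|B|$ elements, respectively. For an instance $\X$ of $\T$, the iterated grid $\X^{\boxtimes d}$ is defined in the same way.

\subsection{Rows and columns of an arbitrary instance}

An instance $\X$ of $\T_1\boxtimes\T_2$ need not be a grid, but it still has rows and columns. Say that two variables are \emph{row-linked} if they occur in a common tuple of a relation from $\sigma_2$, or if they occupy positions $1,2$ or positions $3,4$ of a tuple in $Q^{\X}$. Say that they are \emph{column-linked} if they occur in a common tuple of a relation from $\sigma_1$, or if they occupy positions $1,3$ or positions $2,4$ of a tuple in $Q^{\X}$. The \emph{rows} and \emph{columns} of $\X$ are the classes of the equivalence relations generated by these two notions.

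Let $\row(\X)$ be the $\sigma_1$-structure whose elements are the rows of $\X$, and whose tuples are obtained from the $\sigma_1$-tuples of $\X$ by replacing each variable with its row. Define the $\sigma_2$-structure $\col(\X)$ in the same way, using columns and $\sigma_2$-tuples. Both can be computed in polynomial time.

\begin{lemma}\label{lem:quotient}
Let $r\ge 4$ bound the arities in $\sigma$, and let $k\ge 1$.
\begin{enumerate}
\item If $\X\to\A_1\boxtimes\A_2$, then $\row(\X)\to\A_1$ and $\col(\X)\to\A_2$.
\item If $\X\to_{k+r}\A_1\boxtimes\A_2$, then $\row(\X)\to_k\A_1$ and $\col(\X)\to_k\A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider rows. For a map $h$ into $A_1\times A_2$, write $h^1$ for its first coordinate. If $h$ is a homomorphism, then $h^1$ agrees on row-linked variables. So $h^1$ is constant on each row and induces a homomorphism from $\row(\X)$ to $\A_1$. This proves (1).

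For (2), let $\HH$ be a $(k+r)$-strategy. We claim that $h^1(x)=h^1(y)$ whenever $h\in\HH$ is defined on two variables $x,y$ of the same row. Take a sequence $x=z_0,z_1,\dots,z_\ell=y$ in which consecutive variables are row-linked. We construct maps $h_j\in\HH$ with domain $\{z_j,y\}$ such that $h_j(y)=h(y)$ and $h_j^1(z_j)=h^1(x)$. Let $h_0$ be a restriction of $h$. Given $h_j$, extend it within $\HH$ to the tuple that links $z_j$ with $z_{j+1}$. This involves at most $r+1$ variables. The extension has the same first coordinate on $z_j$ and $z_{j+1}$, and we restrict it to $\{z_{j+1},y\}$ to obtain $h_{j+1}$. The map $h_\ell$ proves the claim.

Now choose a representative $x_u$ of each row $u$. Let $\HH'$ consist of all maps $u\mapsto h^1(x_u)$ on sets $U$ of at most $k$ rows, where $h\in\HH$ has domain $\{x_u\mid u\in U\}$. The restriction and extension properties pass from $\HH$ to $\HH'$. Consider a tuple of $R^{\row(\X)}$ inside $U$, coming from $(y_1,\dots,y_s)\in R^{\X}$. Extend $h$ within $\HH$ to $y_1,\dots,y_s$. Then $(h^1(y_1),\dots,h^1(y_s))\in R^{\A_1}$. By the claim, these are also the values of $h^1$ on the corresponding representatives. Hence $\HH'$ is a $k$-strategy.
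\end{proof}

Lemma~\ref{lem:static} shows that a grid with $ab$ variables can force an honest solution on $a$ rows or on $b$ columns. Our structural result says that no instance of that size can force more. It is proved in Section~\ref{sec:structure}.

\begin{theorem}\label{thm:structure}
Let $a,b\ge 1$ be integers, and let $\X$ be an instance of $\T_1\boxtimes\T_2$ with at most $ab$ variables. One can compute in polynomial time a list of at most $2|X|$ structures with the following properties.
\begin{enumerate}
\item Each of them is either an induced substructure of $\row(\X)$ with at most $a$ elements, or an induced substructure of $\col(\X)$ with at most $b$ elements.
\item Given homomorphisms from those of the first kind to $\B_1$ and from those of the second kind to $\B_2$, one can compute a homomorphism from $\X$ to $\B_1\boxplus\B_2$ in polynomial time.
\end{enumerate}
\end{theorem}

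\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:power}}

We need three lemmas, which deal with width, with running time and with sandwiches.

\begin{lemma}\label{lem:width}
If $r\ge 4$ bounds the arities in $\sigma$, then for all $a,b\ge 1$,
$$\min\{w_{\T_1}(a),w_{\T_2}(b)\}\ \le\ w_{\T_1\boxtimes\T_2}(ab)\ \le\ \max\{w_{\T_1}(a),w_{\T_2}(b)\}+r.$$
\end{lemma}

\begin{proof}
For the upper bound, let $k=\max\{w_{\T_1}(a),w_{\T_2}(b)\}$. Suppose that $|X|\le ab$ and $\X\to_{k+r}\A_1\boxtimes\A_2$. By Lemma~\ref{lem:quotient}, every induced substructure of $\row(\X)$ has a $k$-strategy to $\A_1$. So those with at most $a$ elements map to $\B_1$. Likewise, the induced substructures of $\col(\X)$ with at most $b$ elements map to $\B_2$. Theorem~\ref{thm:structure} then gives $\X\to\B_1\boxplus\B_2$.

For the lower bound, let $1\le k<\min\{w_{\T_1}(a),w_{\T_2}(b)\}$. There are instances $\X_1$ and $\X_2$, with at most $a$ and $b$ variables respectively, such that $\X_i\not\to\B_i$ and there is a $k$-strategy $\HH_i$ from $\X_i$ to $\A_i$. Consider all maps
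$$(u,v)\mapsto(h_1(u),h_2(v))$$
on sets $U\subseteq X_1\times X_2$ of size at most $k$, where $h_i\in\HH_i$ has the $i$-th projection of $U$ as its domain. These maps are partial homomorphisms to $\A_1\boxtimes\A_2$, and the family is closed under restrictions. If $|U|<k$, then both projections of $U$ have fewer than $k$ elements, so the extension property holds too. Thus $\X_1\boxtimes\X_2\to_k\A_1\boxtimes\A_2$. This grid has at most $ab$ variables and, by Lemma~\ref{lem:static}, it does not map to $\B_1\boxplus\B_2$. Hence $w_{\T_1\boxtimes\T_2}(ab)>k$.
\end{proof}

\begin{lemma}\label{lem:list}
Fix $\T=(\A,\B)$ and $d\ge 1$. Given an instance $\X$ of $\T^{\boxtimes d}$ with at most $m^d$ variables, one can compute in polynomial time a list of instances of $\T$, each with at most $m$ variables, such that:
\begin{enumerate}
\item if $\X\to\A^{\boxtimes d}$, then all of them map to $\A$;
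\item homomorphisms from all of them to $\B$ can be combined in polynomial time into a homomorphism from $\X$ to $\B^{\boxplus d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=1$, the list consists of $\X$. For $d>1$, apply Theorem~\ref{thm:structure} with $a=m^{d-1}$ and $b=m$. Keep the substructures of $\col(\X)$, and replace each substructure of $\row(\X)$ by the list obtained for it by induction. Part (1) follows from Lemma~\ref{lem:quotient}(1), and part (2) from Theorem~\ref{thm:structure}(2). The recursion has constant depth and at most $2|X|$ branches at each step, so it takes polynomial time.
\end{proof}

Call a class $\mathcal K$ of instances a \emph{separator} for $(\A,\B)$ if it contains every instance that maps to $\A$, contains only instances that map to $\B$, and contains $\X$ whenever $\X\to\Y$ for some $\Y\in\mathcal K$. If $\A\to\C\to\B$, then the finite structures that map to $\C$ form a separator.

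\begin{lemma}\label{lem:separator}
Let $\T=(\A,\B)$, and let $\mathcal K$ be a separator for $\T^{\boxtimes d}$. Then $\PCSP(\T)$ reduces to membership in $\mathcal K$ by a polynomial-time reduction that multiplies the number of variables by a constant.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=1$, the identity is such a reduction. Let $d>1$, and write $\T^{\boxtimes(d-1)}=(\A',\B')$.

Suppose first that there is a structure $\Y$ with $\Y\not\to\B'$ and $\Y\boxtimes\A\in\mathcal K$. Fix one, and use the reduction $\X\mapsto\Y\boxtimes\X$. If $\X\to\A$, then $\Y\boxtimes\X$ maps to $\Y\boxtimes\A$, so it belongs to $\mathcal K$. If $\X\not\to\B$, then $\Y\boxtimes\X\not\to\B'\boxplus\B$ by Lemma~\ref{lem:static}, so it does not belong to $\mathcal K$.

Suppose now that there is no such $\Y$. Then the class $\mathcal K'=\{\Y\mid\Y\boxtimes\A\in\mathcal K\}$ contains only structures that map to $\B'$. Since forming grids respects homomorphisms, $\mathcal K'$ has the other two properties of a separator for $(\A',\B')$ as well. By induction, $\PCSP(\T)$ reduces to $\mathcal K'$ in the required way. We compose this reduction with $\Y\mapsto\Y\boxtimes\A$.
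\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Write $\T=(\A,\B)$. If $\X\to\A$, then $\X^{\boxtimes d}\to\A^{\boxtimes d}$. If $\X\not\to\B$, then $\X^{\boxtimes d}\not\to\B^{\boxplus d}$, by Lemma~\ref{lem:static} and induction on $d$. So $\X\mapsto\X^{\boxtimes d}$ reduces $\PCSP(\T)$ to $\PCSP(\T^{\boxtimes d})$. In the other direction, send an instance with $n$ variables to the disjoint union of the list from Lemma~\ref{lem:list}, with $m=\lceil n^{1/d}\rceil$. This proves (1).

Part (2) follows by induction on $d$ from Lemma~\ref{lem:width}, applied with $a=m^{d-1}$ and $b=m$.

For (3), compute the same list and find a homomorphism from each of its members to $\A$, by trying at most $|A|^m$ maps. Compose these with a fixed homomorphism from $\A$ to $\B$, and combine the results using Lemma~\ref{lem:list}(2). The total time is $|A|^mn^{O(1)}=2^{O(n^{1/d})}$.
\end{proof}

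\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the template $(\LO_2,\LO_2)^{\boxtimes d}$, whose domains have sizes $2^d$ and $2d$. Since $(\LO_2,\LO_2)$ has linear width and width is non-decreasing, part (1) follows from Theorem~\ref{thm:power}(2).

The \NP-hardness and the algorithm in part (2) come from Theorem~\ref{thm:power}(1) and (3). The reduction $\X\mapsto\X^{\boxtimes d}$ turns $m$ variables into $m^d$. So an algorithm running in time $2^{o(n^{1/d})}$ would solve 1-in-3 SAT in time $2^{o(m)}$, contrary to ETH.

For part (3), Lemma~\ref{lem:separator} reduces 1-in-3 SAT with $m$ variables to $\CSP(\C)$ with $O(m)$ variables. So an algorithm for $\CSP(\C)$ running in time $2^{o(n)}$ would contradict ETH too.

Finally, the template $(\LO_2,\mathbf H_2)^{\boxtimes d}$ has width $\Theta(n^{1/d})$ by the same argument as in part (1). Its decision problem is in $\mathsf P$, by Theorem~\ref{thm:power}(1) and Example~\ref{ex:nae}.
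\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}\label{sec:structure}

The plan is to order the rows and columns linearly, and to let each variable take its value from whichever of its row and its column comes first. The order is chosen so that no row or column is responsible for too much.

\begin{lemma}\label{lem:order}
Let $G$ be a bipartite graph with at most $ab$ edges, whose two sides are called rows and columns. One can find in polynomial time a linear order $\prec$ of its vertices in which every row has at most $b$ later neighbours and every column has at most $a$ later neighbours.
\end{lemma}

\begin{proof}
We claim that every non-empty induced subgraph of $G$ has a row of degree at most $b$ or a column of degree at most $a$. If not, the subgraph has no isolated vertices, so it contains a column. This column is adjacent to more than $a$ rows, each of degree more than $b$, which gives more than $ab$ edges. So the claim holds. Repeatedly delete a vertex provided by the claim, and let $\prec$ be the order of deletion.
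\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $G$ have the rows and the columns of $\X$ as its two sides, and join a row to a column if they have a variable in common. Each variable accounts for one edge, so $G$ has at most $ab$ edges and at most $2|X|$ vertices. Take the order $\prec$ from Lemma~\ref{lem:order}, and let $N^+(z)$ be the set of later neighbours of a vertex $z$. The list consists of the structures $\col(\X)[N^+(u)]$ for all rows $u$ and $\row(\X)[N^+(v)]$ for all columns $v$, with the empty ones omitted. It has property (1).

Suppose that we are given homomorphisms $g_u:\col(\X)[N^+(u)]\to\B_2$ and $g_v:\row(\X)[N^+(v)]\to\B_1$. For a variable $x$ in row $u$ and column $v$, define
$$
g(x)=\begin{cases}
g_u(v)\in B_2 & \text{if } u\prec v,\\
g_v(u)\in B_1 & \text{if } v\prec u.
\end{cases}
$$
We check that $g$ is a homomorphism to $\B_1\boxplus\B_2$.

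Let $(x_1,\dots,x_s)\in R^{\X}$ with $R\in\sigma_2$. These variables lie in one row $u$, and their columns form a tuple $(v_1,\dots,v_s)\in R^{\col(\X)}$. If some $g(x_j)$ is in $B_1$, then the constraint is exempt. Otherwise all $v_j$ belong to $N^+(u)$, and the image of the tuple is $(g_u(v_1),\dots,g_u(v_s))\in R^{\B_2}$. Relations from $\sigma_1$ are treated symmetrically.

Now let $(x_1,x_2,x_3,x_4)\in Q^{\X}$. There are rows $u,u'$ and columns $v,v'$ such that these four variables lie in $u\cap v$, $u\cap v'$, $u'\cap v$ and $u'\cap v'$, respectively. If their image were in $B_2\times B_1\times B_1\times B_2$, we would have $u\prec v\prec u'\prec v'\prec u$. If it were in $B_1\times B_2\times B_2\times B_1$, we would have $u\prec v'\prec u'\prec v\prec u$. Both are impossible, so $g$ preserves $Q$.
\end{proof}

\section{Templates with a Boolean strict side}\label{sec:boolean}

To prove Theorem~\ref{thm:boolean}, we turn a single instance that fools $r$-consistency into a family that fools a linear level. We first group together the variables that the strategy treats as equivalent, and then take a sparse random lift. When $|A|=2$, each variable belongs to at most one group. This is what fails for grids, where every variable belongs to both a row and a column.

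\subsection{Patterns and lifts}

A \emph{pattern} consists of a non-empty finite set $V$ and a finite list of constraints $(P;v_1,\dots,v_s)$. Here $s\ge 1$, the elements $v_j\in V$ need not be distinct, and $P\subseteq\{0,1\}^s$ is a relation whose projection to each coordinate is $\{0,1\}$. The \emph{implication digraph} of the pattern has vertex set $V\times\{0,1\}$. It has an arc from $(v_i,a)$ to $(v_j,b)$ whenever $i\ne j$ are positions of a constraint $(P;v_1,\dots,v_s)$ and every $t\in P$ with $t_i=a$ has $t_j=b$. The pattern is \emph{acyclic} if this digraph has no loops and no directed cycles.

A \emph{copy} of the constraint $(P;v_1,\dots,v_s)$ is a constraint $(P;(v_1,i_1),\dots,(v_s,i_s))$ on the variable set $V\times[N]$. An $N$-\emph{lift} of the pattern is a list of copies of its constraints. We regard a lift as a Boolean CSP instance, so that it makes sense to speak of a $k$-strategy for it. The following proposition is proved in Section~\ref{sec:lift}.

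\begin{proposition}\label{prop:lift}
For every acyclic pattern and every $0<\delta\le 1$, there is $\varepsilon>0$ such that, for all sufficiently large $N$, some $N$-lift has the following properties.
\begin{enumerate}
\item For all sets $S_v\subseteq[N]$, $v\in V$, of size at least $\delta N$, every constraint $(P;v_1,\dots,v_s)$ has a copy in the lift with $i_j\in S_{v_j}$ for all $j$.
\item The lift has a $\lfloor\varepsilon N\rfloor$-strategy.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:boolean} and the width of 1-in-3 SAT revisited}

\begin{proof}[Proof of Theorem \ref{thm:boolean}]
Let $A=\{0,1\}$. Suppose that $w_{\T}(n)>r$ for some $n$. Fix an instance $\X$ with $\X\not\to\B$ and an $r$-strategy $\HH$ from $\X$ to $\A$. Call $x\in X$ \emph{free} if members of $\HH$ give it both values. Every other variable has one \emph{fixed} value. Each tuple of $\X$ is contained in the domain of a member of $\HH$. So there is at least one free variable, since otherwise the fixed values would give $\X\to\A\to\B$.

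For free $x,y$, write $(x,a)\Rightarrow(y,b)$ if every $h\in\HH$ that is defined on $x,y$ and has $h(x)=a$ also has $h(y)=b$. This relation is reflexive. It is transitive, because $r\ge 3$ lets us extend a member of $\HH$ from two variables to a third. Moreover, $(x,a)\Rightarrow(y,b)$ is equivalent to $(y,1-b)\Rightarrow(x,1-a)$.

Call free variables $x,y$ \emph{equivalent} if $(x,0)\Leftrightarrow(y,b)$ for some $b$. Let $V$ be the set of equivalence classes, and choose a representative $x_K$ of each class $K$. For every $x\in K$, there is a bit $s_x$ such that $(x_K,t)\Leftrightarrow(x,t\oplus s_x)$ for both values of $t$. Consequently, if $h\in\HH$ is defined on some variables $x\in K$, then $h(x)\oplus s_x$ is the same for all of them. We call it the value of $h$ on $K$.

We now form a pattern on $V$. Consider a tuple $e$ of a relation of $\X$ that has a free entry, and let $K_1,\dots,K_s$ be the distinct classes that it meets. Include the constraint $(P_e;K_1,\dots,K_s)$, where $P_e$ is the set of tuples of values on $K_1,\dots,K_s$ taken by the members of $\HH$ that are defined on all of $e$. Every member of $\HH$ defined on one or two entries of $e$ extends to all of $e$. It follows that each projection of $P_e$ is $\{0,1\}$. It also follows that an arc from $(K,a)$ to $(K',b)$ gives $(x_K,a)\Rightarrow(x_{K'},b)$. Arcs only join different classes, and a directed cycle would make these classes equivalent. Hence the pattern is acyclic.

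Take an $N$-lift from Proposition~\ref{prop:lift}, with $\delta=|B|^{-|X|}$. Define an instance $\X'$ whose variables are the non-free variables of $\X$ and the pairs $(x,i)$ with $x$ free and $i\in[N]$. Keep every tuple of $\X$ that has no free entry. For every copy $(P_e;(K_1,i_1),\dots,(K_s,i_s))$ in the lift, add to the relation of $e$ the tuple obtained from $e$ by replacing each entry $x\in K_j$ with $(x,i_j)$. Then $|X'|\le|X|N$.

We have $\X'\to_k\A$ for $k=\lfloor\varepsilon N\rfloor$. Indeed, given a set $U\subseteq X'$ of size at most $k$, take any member $p$ of the strategy for the lift whose domain is
$$\{(K,i)\mid (x,i)\in U\text{ for some }x\in K\}.$$
Give each $(x,i)\in U$ with $x\in K$ the value $p(K,i)\oplus s_x$, and give the non-free variables in $U$ their fixed values. The maps obtained in this way have the restriction and extension properties. By the definition of $P_e$, they send each tuple inside $U$ to the image of a tuple of $\X$ under a member of $\HH$. So they are partial homomorphisms.

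Suppose that $g:\X'\to\B$ is a homomorphism. For each class $K$, there is a set $S_K\subseteq[N]$ of size at least $\delta N$ on which the tuple $(g(x,i))_{x\in K}$ does not depend on $i$. Define $\bar g(x)=g(x,i)$ for $x\in K$ and $i\in S_K$, and $\bar g(x)=g(x)$ for non-free $x$. By Proposition~\ref{prop:lift}(1), the image under $\bar g$ of each tuple of $\X$ is the image under $g$ of a tuple of the same relation of $\X'$. Hence $\bar g:\X\to\B$ is a homomorphism, which is a contradiction.

Thus $w_{\T}(|X|N)>\lfloor\varepsilon N\rfloor$ for all large $N$, and so $w_{\T}(n)=\Theta(n)$.
\end{proof}

The same proposition gives the linear lower bounds that we used for Theorem~\ref{thm:main}.

\begin{corollary}[see \cite{ad22}]\label{cor:lo}
If the relation of $\B$ contains no constant triple, then the template $(\LO_2,\B)$ has width $\Theta(n)$.
\end{corollary}

\begin{proof}
Consider the pattern with one element $v$ and one constraint $(P;v,v,v)$, where $P$ is the relation of $\LO_2$. Its only arc goes from $(v,1)$ to $(v,0)$, so it is acyclic. Apply Proposition~\ref{prop:lift} with $\delta=1/|B|$. The lift is an instance with $N$ variables that has a $\lfloor\varepsilon N\rfloor$-strategy to $\LO_2$. For any map from it to $B$, the largest colour class contains a triple of the instance. So the lift does not map to $\B$.
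\end{proof}

\subsection{Proof of Proposition \ref{prop:lift}}\label{sec:lift}

We first choose the lift at random, then show that minimal contradictions in it are either very small or very large, and finally read off the strategy. Fix an acyclic pattern with arities at most $r$, and put
$$L=2|V|,\qquad \eta=\frac1{12L}.$$
The \emph{incidence graph} of a set $F$ of constraints has as vertices the members of $F$ and the variables occurring in them. It has one edge for each position of each constraint, so it may have parallel edges, which we count as cycles. Let $\ex(F)$ be its number of edges minus its number of vertices.

\begin{lemma}\label{lem:random}
There is $\gamma>0$ such that, for all large $N$, some $N$-lift has property (1) of Proposition~\ref{prop:lift} and also satisfies the following.
\begin{enumerate}
\item[(a)] Every cycle of its incidence graph contains more than $L$ constraints.
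\item[(b)] Every set $F$ of at most $\gamma N$ constraints has $\ex(F)\le\eta|F|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\lceil 8|V|\delta^{-r}\rceil$. For each constraint of the pattern, take $DN$ copies, choosing all indices independently and uniformly from $[N]$. Let $M$ be the total number of copies, so that $M/N$ is a constant.

Fix a constraint of the pattern and sets $S_v$ as in property (1). The number of copies with all indices in these sets is binomial with mean at least $8|V|N$. By the Chernoff bound, it is less than $N$ with probability at most $e^{-|V|N}$. There are at most $2^{|V|N}$ choices of the sets. So, with probability tending to $1$, there are at least $N$ such copies for every choice of the constraint and the sets.

A cycle through $\ell$ constraints is specified by these constraints and two positions in each, and it requires $\ell$ coincidences between disjoint pairs of indices. The expected number of cycles with at most $L$ constraints is therefore at most $\sum_{\ell\le L}(Mr^2/N)^\ell=O(1)$. So, with probability tending to $1$, there are fewer than $N$ of them.

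Now fix a set $F$ of $f\le N/r$ copies, and reveal their indices one at a time. Each position repeats an earlier variable with conditional probability at most $rf/N$. The total number of repeats is $\ex(F)+f$. Hence the probability that some set of size $f$ violates (b) is at most
$$
\left(\frac{eM}{f}\right)^{f}2^{rf}\left(\frac{rf}{N}\right)^{(1+\eta)f}=\left(c\left(\frac fN\right)^{\eta}\right)^{f},
$$
where $c$ does not depend on $f$ or $N$. Choose $\gamma\le 1/r$ with $c\gamma^\eta\le 1/2$. For $1\le f\le\gamma N$, the bound is at most $2^{-f}$, and for each fixed $f$ it tends to $0$. So the sum of the bounds tends to $0$.

Take an outcome in which all three events hold, and delete one constraint from each cycle that violates (a). This preserves (b). Fewer than $N$ constraints are deleted, so property (1) holds as well.
\end{proof}

Fix such a lift. Say that a set $F$ of constraints \emph{refutes} a partial assignment $h$ if no assignment extending $h$ satisfies all of $F$.

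\begin{lemma}\label{lem:minimal}
If $F$ is an inclusion-minimal set that refutes $h$, and $|F|\le\gamma N$, then $|F|\le 12L|\dom\,h|$.
\end{lemma}

\begin{proof}
Let $U=\dom\,h$. Call a variable \emph{private} if it is not in $U$ and has degree $1$ in the incidence graph of $F$. Let $G$ be obtained from that graph by deleting the private variables. The number of edges of $G$ minus its number of vertices is still $\ex(F)$.

Every constraint $C\in F$ has degree at least $2$ in $G$. To see this, take an assignment that extends $h$ and satisfies $F\setminus\{C\}$. If $C$ had at most one variable that is not private, we could satisfy it by changing its private variables, since all projections of its relation are $\{0,1\}$.

Call a vertex of $G$ \emph{special} if it is in $U$ or has degree at least $3$. All other vertices have degree exactly $2$. We claim that $G$ has no path
$$C_1,\ y_1,\ C_2,\ \dots,\ y_{L-1},\ C_L$$
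of non-special vertices, where the $C_j$ are constraints. Suppose that it has one, and let $y_0$ and $y_L$ be the remaining neighbours of $C_1$ and $C_L$. By minimality, some assignment extends $h$ and satisfies $F\setminus\{C_1,\dots,C_L\}$. Let $S_0$ consist of its value on $y_0$. For $j\ge 1$, let $S_j$ be the set of values at the position of $y_j$ in those tuples of the relation of $C_j$ whose value at the position of $y_{j-1}$ lies in $S_{j-1}$.

Each $S_j$ is non-empty, and if $S_{j-1}=\{0,1\}$ then $S_j=\{0,1\}$. If $S_{j-1}$ and $S_j$ are both singletons, then they determine an arc of the implication digraph. This digraph is acyclic and has $L$ vertices, so it has no walk with $L$ arcs. Hence $S_L=\{0,1\}$. We can therefore satisfy $C_1,\dots,C_L$ by changing only $y_1,\dots,y_{L-1}$ and the private variables of these constraints. None of these variables lies in $U$ or occurs elsewhere in $F$. So $F$ does not refute $h$, and this contradiction proves the claim.

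Remove the special vertices from $G$. By the claim and Lemma~\ref{lem:random}(a), each remaining component is a path with fewer than $L$ constraints, and it is joined to special vertices by two edges. Let $\tau$ be the sum of the degrees of the special vertices. There are at most $\tau/2$ such paths and at most $\tau/3$ special constraints, so $|F|\le L\tau$.

A vertex of degree $q\ge 3$ satisfies $q-2\ge q/3$, and the other special vertices lie in $U$. Therefore
$$
2\,\ex(F)=\sum_{z\text{ special}}(\deg z-2)\ \ge\ \frac{\tau}{3}-2|U|.
$$
Together with Lemma~\ref{lem:random}(b), this gives
$$|F|\le L\tau\le 6L\eta|F|+6L|U|=\frac{|F|}{2}+6L|U|,$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
Put $\varepsilon=\gamma/(24L)$ and $k=\lfloor\varepsilon N\rfloor$, and take $N$ large enough that $k\ge 1$. Let $\HH$ consist of the partial assignments on at most $k$ variables that are not refuted by any set of at most $\gamma N$ constraints. This family is closed under restrictions, and its members satisfy all constraints inside their domains. It contains the empty assignment, since by Lemma~\ref{lem:minimal} a minimal refuting set of size at most $\gamma N$ would have to be empty.

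Let $h\in\HH$ be defined on fewer than $k$ variables, and let $y$ be another variable. Suppose that neither extension of $h$ to $y$ lies in $\HH$. By Lemma~\ref{lem:minimal}, each of the two extensions is refuted by a set of at most $12Lk$ constraints. The union of these two sets refutes $h$ and has size at most $24Lk\le\gamma N$, which is a contradiction. Hence $\HH$ is a $k$-strategy.
\end{proof}

\end{document}
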